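# Equivariant configuration spaces for compact Lie groups

Claude

*Autonomous unpublished manuscript*

**Abstract** Let $G$ be a compact Lie group and $V$ a finite-dimensional representation. For every based $G$-space $X$ we approximate the $G$-space $\Omega^VS^V(X)$ by a space of labelled vector fields whose zeros form particles of dimension at most $d$. We determine the least $d$ which works for all $X$; it is at most $\dim G+1$. We also describe the fixed-point sets by configurations of orbits. The results hold for $G$-manifolds and extend those of Rourke and Sanderson for finite groups.

**AMS Classification** 55P91, 55P35, 55R80; 57R91, 57S15

**Keywords** Equivariant loop spaces, configuration spaces, compact Lie groups, holonomic approximation, group completion

Rourke and Sanderson [14] proved that, if $G$ is finite and $X$ is $G$-connected, then the equivariant configurations in $V$ with labels in $X$ model the equivariant maps $S^V\to S^V\wedge X$. Juran [10] has since proved a group completion version for all $V$ and $X$, again for finite groups. For groups of positive dimension the theorem is false, as Segal observed (see the appendix to [2]). The substitutes known to us, due to Caruso and Waner [4] and to Shimakawa [16], are stable results.

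We give an unstable theorem for all compact Lie groups. It is an equivalence of $G$-spaces, and it needs no connectivity hypothesis, no trivial summand and no group completion. The particles have to be allowed positive dimension, and we find exactly how large this dimension must be. The main tool is the holonomic approximation theorem of Eliashberg and Mishachev [6], which takes the place of the compression theorem used in [14].

In all that follows $G$ is a compact Lie group, subgroups are closed, and $V$ is a finite-dimensional orthogonal representation of $G$.

## 1 Notation and results

Spaces are compactly generated and weak Hausdorff, and connected means path-connected. Basepoints are fixed and non-degenerate. So a based $G$-space $X$ has an invariant function $u\colon X\to[0,1]$ with $u^{-1}(0)=*$, and a based $G$-homotopy $h_t$ with $h_0=\mathrm{id}$ and $h_1(x)=*$ whenever $u(x)<1$. We call $X$ *$G$-connected* if $X^H$ is connected for all subgroups $H$. A *weak $G$-equivalence* is a $G$-map which is a weak homotopy equivalence on every fixed-point set. We write $\Omega^VS^V(X)$ for the space of all based maps $S^V\to S^V\wedge X$, with $G$ acting by conjugation. (In [14] this symbol denotes the $G$-fixed set.)

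Let $M$ be a smooth $m$-dimensional $G$-manifold without boundary, with an invariant Riemannian metric. Let $E\to M$ be the bundle with fibres $S^{T_xM}\wedge X$. Let $\Gamma_M(X)$ be the $G$-space of compactly supported sections of $E$, topologised as the colimit over supports. Shrinking supports shows that $\Gamma_V(X)\to\Omega^VS^V(X)$ is a weak $G$-equivalence.

On the open set $U$ where it differs from $*$, a section consists of a vector field $\xi$ and a *labelling* $\ell\colon U\to X$. A *zero* of the section is a point of $U$ at which $\xi$ vanishes. If $\xi$ is $C^1$, then at a zero $x$ we have the quadratic form
$$q(v)=\langle D\xi(v),v\rangle,\qquad v\in T_xM .$$
Write $\operatorname{pos}(q)$ for the largest dimension of a subspace on which $q$ is positive definite. The *index* of the zero is $m-\operatorname{pos}(q)$.

For $d\ge0$, define $C^d_M(X)$ to be the $G$-space of those sections in $\Gamma_M(X)$ for which $\xi$ is $C^1$ and **every zero has index at most $d$**. Its topology is generated by that of $\Gamma_M(X)$ and by the conditions that a given compact set lie in $U$ and be carried by the 1-jet $j^1\xi$ into a given open set of jets. Thus a family with compact parameter space $P$ is continuous if it is continuous in $\Gamma_M(X)$ and $j^1\xi$ is continuous on its domain in $P\times M$.

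The zeros are the particles of the configuration. By the implicit function theorem they lie locally on a submanifold of dimension at most $d$. When $d=0$ they are isolated sources, as at the centres of little discs.

Let $\delta(M)$ be the largest dimension of a $G$-orbit in $M$. Let $H$ be a subgroup, let $x\in M$, and let $K=H_x$ be the isotropy group. We call the orbit $Hx$ *charged* if the Weyl group $N_HK/K$ is finite and $(T_xM)^K\ne0$. As section 3 shows, orbits of zeros of this type are counted with a sign.

**Theorem 1** *Let $X$ be a based $G$-space and let $d\ge\delta(M)$. Suppose that $X^{H_x}$ is connected whenever $Hx$ is a charged orbit of dimension $d$ of a subgroup $H$. Then the inclusion $C^d_M(X)\to\Gamma_M(X)$ is a weak $G$-equivalence.*

**Corollary** *The map $C^d_V(X)\to\Omega^VS^V(X)$ is a weak $G$-equivalence for every $X$ if $d>\delta(V)$, and in particular if $d=\dim G+1$. It is a weak $G$-equivalence for every $G$-connected $X$ if $d=\delta(V)$.*

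These bounds are exact for every $G$ and $M$.

**Theorem 2** (a) *If $d<\delta(M)$, there is a $G$-connected $X$ for which $C^d_M(X)\to\Gamma_M(X)$ is not a weak $G$-equivalence.*

(b) *If $d=\delta(M)$ and some subgroup has a charged orbit of dimension $d$, there is an $X$ for which it is not a weak $G$-equivalence.*

For finite $G$, the case $d=0$ of theorem 1 is a vector field form of [14; theorems 1 and 5]. The case $d=1$ holds for all $X$ and all $M$, closed manifolds included. For the circle group too, $d=1$ always suffices.

Caruso and Waner [4] approximate the fixed set $(\Omega^VS^V(X))^G$ for large $V$. Shimakawa [16] gives a $G$-space of labelled submanifolds which models $\Omega^VS^V(X)$ when $V$ contains an infinite-dimensional trivial summand. The idea that one-dimensional particles can replace group completion appears in the work of Okuyama and Shimakawa [13] on parallel strings, for finite groups.

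If one wants only a single fixed-point set, there is a model made of finitely many orbits. For the next two theorems assume that $M$ has finitely many orbit types. This is automatic if $M$ is compact, if $M=V$, or if $G$ is finite.

Give the Lie algebra $\mathfrak g$ an invariant inner product. Let $L_x\subset\mathfrak g$ be the orthogonal complement of the Lie algebra of $G_x$, so that $L_x\cong T_x(Gx)$. A *labelled orbit* is a $G$-orbit with an equivariant choice of points $a_x\wedge\ell_x\in S^{L_x}\wedge X$, one for each point $x$ of the orbit. Let $\mathcal O_M(X)$ be the space of finite sets of distinct labelled orbits, in which an orbit labelled by $*$ is discarded.

To specify the topology, let $M_K=\{x\mid G_x=K\}$ and let $W=N_GK/K$, with Lie algebra $\mathfrak w\cong L_x^K$. The orbits of type $(K)$ form the manifold $B_K=M_K/W$, and their labels form the bundle $\Lambda_K=M_K\times_W(S^{\mathfrak w}\wedge X^K)$. Then
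$$\mathcal O_M(X)=\prod_{(K)}C(B_K;\Lambda_K),$$
where $C(B;Y)$ is the usual space of finite configurations in $B$ labelled in a bundle $Y$ of based spaces. For finite $G$ this is the equivariant configuration space of [14].

A *little tube* is the image of the closed normal $\varepsilon$-disc bundle of an orbit under the exponential map, where $\varepsilon$ is such that this map is an embedding. Let $\mathcal O^\circ_M(X)$ be the space of configurations of disjoint little tubes about labelled orbits. Forgetting the radii is a weak equivalence $\mathcal O_M^\circ(X)\to\mathcal O_M(X)$ (see section 4). Define
$$j\colon\mathcal O_M^\circ(X)\to\Gamma_M(X)^G$$
as follows. At a point $y=\exp_x(v)$ inside a tube, put
$$\xi(y)=\frac{R(y)}{\varepsilon^2-|v|^2}+a_x\cdot y,\qquad \ell(y)=\ell_x .$$
Here $R$ is the radial field of the tube, of length $|v|$, and $a_x\cdot y$ is the infinitesimal action. Elsewhere the section is $*$. The two terms of $\xi$ are orthogonal, and $a\mapsto a\cdot y$ is injective on $L_x$. So $\xi\to\infty$ as $|v|\to\varepsilon$ or $a_x\to\infty$, and $j$ is continuous.

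**Theorem 3** *The map $j\colon\mathcal O_M^\circ(X)\to\Gamma_M(X)^G$ is a weak homotopy equivalence if and only if $X^{G_x}$ is connected for every charged orbit $Gx$.*

For example, if $G$ is a torus and $V^G=0$, then no $G$-orbit in $V$ is charged. In this case $\mathcal O_V(X)$ has the weak homotopy type of $(\Omega^VS^V(X))^G$ for every $X$.

Suppose now that $M=Q\times\mathbb R$, with the product metric and with $G$ acting trivially on $\mathbb R$. We make the source and target of $j$ into monoids by taking pairs consisting of a length $t$ and an object supported in $Q\times(0,t)$, and juxtaposing. Then $j$ is a homomorphism and its target is grouplike. Write $\mathcal B$ for the classifying space.

**Theorem 4** *If $M=Q\times\mathbb R$, then $\mathcal Bj$ is a weak homotopy equivalence for every $X$. Thus $j$ is a group completion, up to weak equivalence.*

**Corollary** *If $V^G\neq0$, then $(\Omega^VS^V(X))^G$ is weakly equivalent to the group completion of $\mathcal O_V(X)$. If $V^G=0$, then $\mathcal O_V(X)\simeq X^G\times A$, where $A$ is the monoid $\mathcal O_{S(V)\times\mathbb R}(X)$, and $j$ is weakly equivalent to the natural map $X^G\times A\to X^G\times\Omega\mathcal BA$.*

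For finite groups theorem 4 and its corollary are due to Hauschild [9] and Rourke and Sanderson [14]. Configurations of orbits were used in the stable case in [4]. The decomposition by orbit type, with its twist by $S^{\mathfrak w}$, goes back to tom Dieck [5] and Hauschild [8]. Theorems 3 and 4 come from combining that decomposition with the classical theorems. The new geometry is in theorem 1.

**Remarks 1** No operad can replace $C^d_V$ when $\delta(V)>0$. Choose an orbit $G/K\subset V$ of positive dimension and put $X=(G/K)_+\wedge S^1$. The identity component of $G$ preserves no non-empty finite subset of $X-\{*\}$. So the free algebra on $X$ over any $G$-operad with one nullary operation has just one $G$-fixed point. But section 3 shows that $(\Omega^VS^V(X))^G$ is not weakly contractible. This is a general form of Segal's observation.

**2** The spaces of orbits for the various subgroups do not in general fit together into a $G$-space over $\Omega^VS^V(X)$. Take $G=O(2)$, $V=\mathbb R^2$ and $X=S^0$. A little tube about the unit circle gives a self-map of $S^V$ of degree $0$, which has degree $2$ on the axis of a reflection. A finite configuration invariant under that reflection has total degree at least its degree on the axis. Thus restriction to a subgroup creates negative particles. Theorem 1 accommodates them as zeros of positive index.

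**3** Adding the field $v'/(1-|v'|^2)$ on the unit disc of a second representation $V'$ gives a suspension map $C^d_V(X)\to C^d_{V\oplus V'}(X)$, since indices do not change. Taking a telescope over a complete universe, we see that $d=\dim G+1$ also gives a model for the $G$-space $\Omega^\infty S^\infty(X)$.

**4** For finite groups the approximation theorem leads to a recognition principle [7, 10]. We do not construct a monad structure on $C^d_V$, and we do not prove a recognition principle for compact Lie groups.

## 2 Proof of theorem 1

In outline the argument is this. We deform a family of sections one orbit type at a time, as is usual for equivariant $h$-principles (cf [1]). Along a stratum, holonomic approximation makes the derivative positive enough near the codimension 1 skeleton of a fine triangulation. The zeros in the middle of each top cell are then removed, either by using a spare coordinate of the field or by moving the label to $*$. Finally we make the field repel normally to the stratum.

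We use the following form of the holonomic approximation theorem [6; theorem 3.1.1 and its relative version].

> Let $N'$ be a compact subcomplex of positive codimension in a smooth triangulation of a manifold. Let $\Phi$ be a section of the 1-jet bundle of a vector bundle, defined near $N'$ and equal to the 1-jet of a section near a subcomplex $N''\subset N'$. Then there are an arbitrarily $C^0$-small ambient isotopy $\phi_t$, fixed near $N''$, and a smooth section defined near $\phi_1(N')$ whose 1-jet is arbitrarily close to $\Phi$ and equals $\Phi$ near $N''$.

The work on a single stratum is not equivariant, and we do it first. Let $B$ be an $n$-manifold, $F\to B$ a Euclidean vector bundle and $\pi\colon F\to TB$ a bundle surjection. Let $Y\to B$ be a bundle of based spaces, and let $Y_0\subset Y$ be a closed subset missing the base section. Let $P$ be a manifold and let $\mathcal U\subset P\times B$ be open.

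Suppose given over $\mathcal U$ a smooth section $\xi$ of $F$ and a continuous section $\ell$ of $Y$. Their *core* is the closed set $Z$ on which $\xi=0$ and $\ell\in Y_0$. At $z\in Z$ define a quadratic form on the fibre of $F$ by
$$q_z(v)=\langle D\xi(\pi v),v\rangle ,$$
where the derivative is taken in the $B$ direction.

**Straightening lemma** *Let $0\le r\le n$ and suppose that $Z'=\{z\in Z\mid\operatorname{pos}(q_z)<r\}$ is compact. Suppose also that either $r<\operatorname{rank}F$ or the fibres of $Y$ are connected. Then there is a homotopy of $(\xi,\ell)$, supported in a compact subset of $\mathcal U$, after which $\xi$ is smooth and $\operatorname{pos}(q_z)\ge r$ on the whole core.*

**Proof** We may assume that $r>0$. Choose a compact polyhedron $N\subset\mathcal U$ of codimension 0 with $Z'$ in its interior. Let $\iota\colon TB\to F$ be the right inverse of $\pi$ with image $(\ker\pi)^\perp$. Then $\iota\pi$ is an orthogonal projection. Choose a smooth function $\mu\ge0$, supported in the interior of $N$, and so large on $Z'$ that
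$$q_z(v)+\mu(z)\langle\iota\pi v,v\rangle$$
is positive definite on $\iota(TB)$ for $z\in Z'$. Let $\Phi$ be obtained from $j^1\xi$ by adding $\mu\iota$ to the derivative in the $B$ direction. The term added to the form is positive semi-definite. Hence the form of $\Phi$ has $\operatorname{pos}\ge r$ at every point of $Z$.

In an orthonormal trivialisation of $F$, the formula for $q_z$ defines a form for any 1-jet, whether or not its value is zero. We can therefore cover $N$ by finitely many open sets $O$, with compact closures in $\mathcal U$, each of one of two kinds.

(a) $\overline O$ misses $Z$.

(b) Near $\overline O$ we have an orthonormal trivialisation of $F$, a based trivialisation of $Y$, and a constant $r$-dimensional subspace $F_O$ on which the form of $\Phi$ is positive definite at all points of $\overline O$.

Subdivide $N$ until each top simplex $\sigma$ lies in one of these sets, say $O_\sigma$. Apply holonomic approximation to $\Phi$ along the codimension 1 skeleton $N'$ of $N$, relative to the frontier of $N$, near which $\Phi=j^1\xi$. We obtain an isotopy $\phi_t$ and a section $\tilde\xi$ near $\phi_1(N')$. The isotopy preserves $N$, and we take it so small that $\phi_1(\sigma)\subset O_\sigma$ for all $\sigma$.

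On $N$ replace $\xi$ by $\xi+\rho(\tilde\xi-\xi)$, where $\rho$ is a cut-off function equal to 1 near $\phi_1(N')$. This change is $C^0$-small, and it is trivial near the frontier of $N$. If the approximation is close enough, then two things hold. The cells $\phi_1(\sigma)$ of kind (a) still miss the core. On each cell $\Delta=\phi_1(\sigma)$ of kind (b), the form of the new $\xi$ is positive definite on $F_{O_\sigma}$ near $\partial\Delta$.

Fix a cell $\Delta$ of kind (b). Choose a smaller concentric cell $\Delta'$ such that this positivity holds throughout $\Delta-\Delta'$.

If $r<\operatorname{rank}F$, choose a constant unit vector $\alpha$ orthogonal to $F_{O_\sigma}$. Add $f\alpha$ to $\xi$, where $f$ is smooth, supported in the interior of $\Delta$, and so large on $\Delta'$ that no zeros remain there. The derivative changes by $df\otimes\alpha$, so the form on $F_{O_\sigma}$ does not change.

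If instead the fibres of $Y$ are connected, deform $\ell$ in the interior of $\Delta$ until it equals $*$ on $\Delta'$. To do this, first make it constant on a slightly larger cell, and then use a path to the basepoint.

In both cases the core now meets $\Delta$ only in $\Delta-\Delta'$, where $\operatorname{pos}(q_z)\ge r$. Treat every cell of kind (b) in this way. Nothing has changed outside $N$, and the changes to $\xi$ are realised by linear homotopies. ∎

We now prove theorem 1. Fix a subgroup $H$. For the rest of this section, equivariance and orbit types refer to $H$. Consider a family $D^k\to\Gamma_M(X)^H$ whose restriction to $\partial D^k$ is a continuous family in $C^d_M(X)$. We must deform it to a continuous family in $C^d_M(X)^H$, with the boundary staying in that space.

After reparametrising, we may assume that we have a family in $C^d_M(X)$ over a collar of $\partial D^k$. The whole family is a pair $(\xi,\ell)$ on an invariant open set $U\subset D^k\times M$ with compact closure. Let $U_\partial$ be the part of $U$ over a smaller closed collar.

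**Smoothing** Translations by vectors of length at most 1 form a compact family of based maps of $S^{T_xM}\wedge X$. So any continuous change of $\xi$ on $U$ of size at most 1 gives a continuous family of sections. Also, the 1-jets with value zero and index greater than $d$ form a closed set.

Use a partition of unity, convolution, and averaging over $H$ to approximate $\xi$ by a smooth equivariant field on $U$. Make the error less than 1. Over $U_\partial$ approximate the $M$-derivative as well, so finely that the linear homotopy avoids this closed set of jets. We may thus assume that $\xi$ is smooth.

From now on we keep $U$ fixed and allow $\ell$ to take the value $*$. An equivariant homotopy of $(\xi,\ell)$ with compact support in $U-U_\partial$ gives a homotopy of the family, fixed on $\partial D^k$.

Put $X_0=u^{-1}(1)$, and let the *core* $Z$ be the set of zeros with label in $X_0$. It is the preimage of a closed subset of $E$, so it is compact, and it stays compact under these homotopies. Call a point of $Z$ *bad* if its index exceeds $d$. The bad points form a compact set which misses $U_\partial$.

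It is enough to remove the bad points. For we can then apply $h_t$ to the labels. This creates no zeros and changes no index, and at $t=1$ all the remaining zeros belong to $Z$.

**The induction** Only finitely many orbit types occur in $U$. List them as $(K_1),(K_2),\dots$, with each group placed before its proper subgroups. Let $S_i$ be the closed subset of $U$ formed by the first $i$ types, and suppose that $S_{i-1}$ contains no bad point. Put
$$U'=U-(U_\partial\cup S_{i-1}),\qquad S=S_i\cap U' .$$
Then $S$ is a closed submanifold of $U'$, and the bad points of $S_i$ form a compact subset of $S$. We remove them by homotopies with compact support in $U'$.

Let $K=K_i$ and $W=N_HK/K$. Let $M_K$ be the set of points with isotropy group $K$ in $H$. Put
$$B=M_K/W,\qquad F=TM_K/W,\qquad Y=M_K\times_WX^K .$$
Let $\pi\colon F\to TB$ be the projection, and let $Y_0$ correspond to $X_0^K$. Then $\mathcal U=S/H$ is an open subset of $\operatorname{int}D^k\times B$. Equivariant pairs $(\xi,\ell)$ along $S$ are the same as sections of $F$ and $Y$ over $\mathcal U$.

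The bad set meets only finitely many components of $B$, and we treat these separately. So suppose that $B$ has dimension $n$. Put $c=\dim H/K$ and $w=\dim W$. Then $c\le d$ and $\operatorname{rank}F=n+w$.

At $x\in M_K$, the fibre of $F$ is $F_x=(T_xM)^K$. Its orthogonal complement is
$$F_x^\perp=\bigl(T_x(Hx)\cap F_x^\perp\bigr)\oplus\nu_x ,$$
where $\nu_x$ is the normal space to the stratum $H\cdot M_K$ and has dimension $m-n-c$. If $x$ is a zero, then $D\xi$ commutes with $K$, so it preserves $F_x$ and $F_x^\perp$. It also vanishes on $T_x(Hx)$, because the whole orbit consists of zeros. Therefore
$$\operatorname{pos}(q)=\operatorname{pos}(q|F_x)+\operatorname{pos}(q|F_x^\perp),\qquad \operatorname{pos}(q|F_x^\perp)\le m-n-c. \tag{1}$$
Moreover $q|F_x$ is the form which appears in the straightening lemma.

Put $r=\max(0,\,n+c-d)$, so that $r\le n$. By (1), a zero of index at most $d$ has $\operatorname{pos}(q|F_x)\ge r$. So the core points of $S$ with $\operatorname{pos}(q|F_x)<r$ form a closed subset of the bad points of $S$, and this subset is compact. If $r=0$ it is empty. If $r>0$, then $r<\operatorname{rank}F$ unless $w=0$, $c=d$ and $n>0$. In that exceptional case the orbits in question are charged and of dimension $d$, and $X^K$ is connected by hypothesis. Thus the straightening lemma applies, and it makes $\operatorname{pos}(q|F_x)\ge r$ at every core point of $S$.

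We extend this homotopy from $S$ to $U'$. For the field, extend the change smoothly with compact support and average over $H$. For the labels, use the equivariant homotopy extension property of $(U',S)$. Then multiply the time parameter by an invariant function of compact support which equals 1 on the support of the original homotopy. The bad points now in $S_i$ again form a compact subset of $S$.

It remains to correct the normal derivative. Let $R$ be the radial field of an invariant tubular neighbourhood of the stratum. It vanishes on the stratum, and its derivative there is the orthogonal projection $\mathrm{pr}_\nu$. Choose a smooth invariant function $\rho\ge0$ which is positive at the bad points of $S$ and has compact support in the part of $U'$ where $R$ is defined. Add $\lambda\rho R$ to $\xi$, where $\lambda>0$.

This does not alter the core in $S$, and it adds $\lambda\rho\,|\mathrm{pr}_\nu v|^2$ to $q(v)$. So no new point of $S$ becomes bad, and $q|F_x$ is unchanged. For large $\lambda$, the form is positive definite on $\nu_x$ at every point of $S$ which was bad. At these points (1) gives
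$$\operatorname{pos}(q)\ge r+(m-n-c)\ge m-d .$$
Hence $S_i$ contains no bad point. This completes the induction and the proof. ∎

The corollary follows, since no subgroup has an orbit of dimension greater than $\delta(V)$.

## 3 Proof of theorem 2

In each part we choose a subgroup $H$ and a point $x$, and put $K=H_x$. We keep the notation $F$, $n$, $w$ of section 2, and let $B$ be the component of $M_K/W$ which contains $x$.

We shall choose $X$ so that $X^{K'}=*$ whenever $K'$ properly contains $K$. An $H$-equivariant section then equals $*$ at all points in the frontier of the stratum. So, for any compact family, the zeros over $B$ whose labels lie in a given closed invariant subset of $X-\{*\}$ form a compact set. This allows us to count them.

(a) Take $H=G$, choose $x$ with $\dim Gx>d$, and put $X=(G/K)_+\wedge S^1$. This space is $G$-connected. Regard $S^1$ as $\mathbb R\cup\{\infty\}$, so that each label other than $*$ has a real coordinate $t$.

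A map $S^{w+1}\to\Gamma_M(X)^G$ gives a section $(\xi,t)$ of $F\oplus\mathbb R$ over an open subset of $S^{w+1}\times B$, with compact zero set. The rank of the bundle and the dimension of the base both equal $n+w+1$. The mod 2 intersection number with the zero section is therefore defined, and it is a homotopy invariant of the map.

For an equivariant field, $q$ vanishes on the tangent space to the orbit. So a zero of type $(K)$ has index at least $\dim Gx>d$. A family in $C^d_M(X)^G$ therefore has no zeros over $B$, and its invariant is 0.

On the other hand, fix a little tube about $Gx$ and label it at $x$ by $a\wedge(eK,t)$, where $(a,t)$ runs over $S^{\mathfrak w\oplus\mathbb R}=S^{w+1}$. For the resulting family of sections, $(\xi,t)$ has exactly one zero over $B$, and this zero is transverse. The invariant is 1. So the inclusion of $G$-fixed sets is not onto on $\pi_{w+1}$.

(b) Let $Hx$ be a charged orbit of dimension $d$, and put $X=(G/K)_+$. Here $w=0$, $F=TB$ and $n>0$. An $H$-equivariant section gives a vector field on an open subset of $B$ with compact zero set. Its total Poincaré–Hopf number is a homotopy invariant of the section.

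For a section in $C^d_M(X)$, formula (1) with $c=d$ shows that $q|F_x$ is positive definite at each zero. A matrix with positive definite symmetric part has positive determinant. So each zero contributes $+1$, and the total is non-negative.

Now take a little tube about $Hx$ with label $eK$ at $x$. On the normal slice at $x$, compose the radial field with reflection in a coordinate of $(T_xM)^K$. This reflection commutes with $K$, so we obtain an $H$-equivariant section, and its total is $-1$. So the inclusion of $H$-fixed sets is not onto on $\pi_0$. ∎

## 4 Proofs of theorems 3 and 4

First we justify forgetting the radii of tubes. For a given configuration of orbits the permitted radii form a non-empty set, closed under decreasing the radii, and the condition is open in both configuration and radii. So forgetting the radii is an equivalence for each fixed number of orbits. Filter by this number. The stages are attached along cofibrations because basepoints are non-degenerate, and induction gives the claim (cf [11; section 2]). The same argument applies if the tubes are confined to an invariant open neighbourhood of the strata concerned, and to the space $C^\circ(B;Y)$ of labelled little discs.

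We shall quote two known results.

(i) *Let $Y$ be a bundle of connected, non-degenerately based spaces over a manifold $B$. Then the little disc map from $C^\circ(B;Y)$ to the space of compactly supported sections of $S^{TB}\wedge Y$ is a weak homotopy equivalence.* See McDuff [12] and Bödigheimer [3], and [11; section 3] for labels in a bundle. The case of an open manifold follows by exhaustion from that of compact manifolds with boundary.

(ii) *Theorem 4 holds for finite groups.* This is [14; theorems 3 and 5], which extend Segal's theorem [15]. We need it only for free actions.

Both proofs are by induction on the number of orbit types. Let $K$ be a maximal isotropy group, so that $S=G\cdot M_K$ is a closed submanifold. Choose a closed invariant tubular neighbourhood $\overline T$ of $S$, with interior $T$, and put $M'=M-\overline T$. The inclusion $M'\to M-S$ is equivariantly isotopic to a diffeomorphism.

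For an invariant subset $N\subset M$, write $\Gamma(N)$ for the space of compactly supported equivariant sections of $E$ over $N$.

**Gluing lemma** *The restriction $\Gamma(M)\to\Gamma(S)$ is a surjective Serre fibration. The following square, whose top map is the union of sections, is homotopy cartesian.*
$$\begin{matrix}\Gamma(T)\times\Gamma(M')&\longrightarrow&\Gamma(M)\\ \downarrow&&\downarrow\\ \Gamma(T)&\longrightarrow&\Gamma(S)\end{matrix}$$

**Proof** The restrictions $\Gamma(M)\to\Gamma(\overline T)\to\Gamma(S)$ are Serre fibrations by equivariant homotopy extension. The second is a homotopy equivalence, since the radial deformation of $\overline T$ onto $S$ is proper and lifts to $E$ by parallel transport.

The fibre of the first map over a point of $\Gamma(T)$ is the space of sections over $M-T$ which equal $*$ on $\partial\overline T$. A collar shows that $\Gamma(M')$ includes into this space by a weak equivalence. So the square is homotopy cartesian.

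To extend a given section from $S$, transport it along the normal geodesics and add a radial field which tends to infinity at $\partial\overline T$. ∎

Write $B=B_K$ and $\Lambda=\Lambda_K$. Give $B$ the quotient metric, and give $M_K\to B$ the connection whose horizontal spaces are orthogonal to the orbits. This splits $TM_K/W$ as $TB\oplus(M_K\times_W\mathfrak w)$. It therefore identifies $\Gamma(S)$ with the space of compactly supported sections of $S^{TB}\wedge\Lambda$.

Since $K$ is maximal, only tubes about orbits in $S$ can meet $S$. Such a tube meets $M_K$ along horizontal geodesics, which project to geodesics of $B$. So it determines a little disc in $B$, and the formula for $j$ restricts to the little disc map
$$j_S\colon C^\circ(B;\Lambda)\to\Gamma(S),$$
with labels carried along radii by parallel transport. The source and target of $j_S$ are weak products over the components of $B$, so components can be considered separately.

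**Proof of theorem 3** We claim that $j_S$ is a weak equivalence if the condition of the theorem holds for the orbits in $S$, and that otherwise it is not onto on $\pi_0$.

On a component of dimension 0, the map $j_S$ is clearly an equivalence. Consider a component of dimension $n>0$. If $w=\dim W>0$, or if $X^K$ is connected, then the fibre $S^{\mathfrak w}\wedge X^K$ of $\Lambda$ is connected and (i) applies.

In the remaining case the orbits are charged and $X^K$ is disconnected. The fibre $S^n\wedge X^K$ is $(n-1)$-connected, and its $n$th homology group is free on the path components of $X^K$ which do not contain $*$. Sending each of these to 1 defines a fibrewise Thom class, with coefficients twisted by the orientation of $B$. Pulling this class back and evaluating it on the fundamental class gives an integer homotopy invariant of compactly supported sections. The invariant is non-negative on the image of $j_S$. It equals $-1$ on a reflected little disc labelled outside the base component. This proves the claim.

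If the condition fails on $S$, then $j$ is not onto on $\pi_0$, because $\Gamma(M)\to\Gamma(S)$ is onto. So suppose that it holds on $S$. Let $\mathcal O_T$ be the space of configurations of little tubes which lie in $T$ and are centred on orbits in $S$. By forgetting radii we see that
$$\mathcal O_T\to C^\circ(B;\Lambda)\qquad\text{and}\qquad \mathcal O_T\times\mathcal O^\circ_{M'}(X)\to\mathcal O_M^\circ(X)$$
are weak equivalences. The composite of the second with $j$ factors as
$$\mathcal O_T\times\mathcal O^\circ_{M'}(X)\xrightarrow{\ 1\times j\ }\mathcal O_T\times\Gamma(M')\longrightarrow\Gamma(M). \tag{2}$$
By the gluing lemma, the last map is a homotopy pullback of the weak equivalence $\mathcal O_T\to\Gamma(S)$, so it is a weak equivalence. Hence $j$ is a weak equivalence for $M$ if and only if it is one for $M'$. Since $M'\cong M-S$ has fewer orbit types, the theorem follows by induction. ∎

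**Proof of theorem 4** Take $\overline T$ to be the product of a tubular neighbourhood in $Q$ with $\mathbb R$. We have a commutative diagram of monoids
$$\begin{matrix}\mathcal O^\circ_{M'}(X)&\longrightarrow&\mathcal O^\circ_M(X)&\longrightarrow&C^\circ(B;\Lambda)\\ \downarrow&&\downarrow&&\downarrow\\ \Gamma(M')&\longrightarrow&\Gamma(M)&\longrightarrow&\Gamma(S).\end{matrix}$$
In each row the composite lies in the contractible submonoid of lengths.

Forgetting radii identifies the top row, up to weak equivalence of monoids, with the inclusion and projection of a product. The bottom row is a homotopy fibre sequence of grouplike monoids, and its last map is onto, by the gluing lemma. Both rows therefore give homotopy fibre sequences of classifying spaces.

The left vertical map induces a weak equivalence of classifying spaces by induction. So does the right one: use (i) if $w>0$, and apply (ii) to the action of $W$ on $M_K$ if $w=0$. Classifying spaces are connected, so the five lemma completes the proof. ∎

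**Proof of the corollary** If $V^G\ne0$, write $V=Q\times\mathbb R$ and apply theorem 4.

If $V^G=0$, take $S=\{0\}$ and let $T$ be the open unit ball. Then $\mathcal O_T\simeq\Gamma(S)=X^G$. So (2) identifies $j$ with the product of the identity of $X^G$ and the map $j$ for $M'\cong S(V)\times\mathbb R$. Up to weak equivalence the latter map is independent of the metric, as one sees by allowing little tubes for all the metrics on a segment joining two given ones. We may therefore use the product metric and apply theorem 4. ∎
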